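# Hot spots in non-acute hyperbolic triangles by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hatcher proved that a second Neumann eigenfunction of a non-acute hyperbolic triangle has no critical points away from the vertices and is strictly monotone along a Killing field. We give a short direct proof. Its core is a maximum principle for the three derivatives along the sides, which shows that the Neumann resolvent preserves their signs. The proof also gives simplicity of the eigenvalue, and it works in the plane and on the sphere.

## 1. Introduction

Let $M$ be the complete simply connected surface of constant curvature $\kappa$. Let $T\subset M$ be an open geodesic triangle with vertices $A,B,C$ and corresponding angles $\alpha,\beta,\gamma\in(0,\pi)$. Spherical triangles are understood to be convex, with closure in an open hemisphere. We assume

$$\alpha,\beta<\frac\pi2\le\gamma. \tag{1}$$

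If $\kappa\le 0$, the angle sum is at most $\pi$, so **every** non-acute triangle satisfies (1) after relabelling.

Write

$$e_1=AC,\qquad e_2=CB,\qquad e_3=AB$$

for the open sides, each oriented from its first letter to its second. Let $X_i$ be the Killing field that translates along the geodesic containing $e_i$, at unit speed in this direction. On the sphere, $X_i$ is a rotation about the poles of that great circle.

**Theorem.** *Assume (1). The second (that is, first positive) Neumann eigenvalue $\mu$ of $T$ is simple. After a possible change of sign, an eigenfunction $u$ for $\mu$ satisfies*

$$X_iu>0\ \text{ on } T\cup e_i\quad(i=1,2,3),\qquad\qquad X_3u>0\ \text{ on }\overline T\setminus\{A,B,C\}.$$

*In particular, $u$ has no critical point in $T$ or on an open side. Its minimum is attained only at $A$, and its maximum only at $B$.*

For $\kappa<0$ this contains the whole of Hatcher's main theorem, together with its corollary on simplicity [H, Theorem 1.1 and Corollary 1.4].

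### Previous results

In the plane, the hot spots property and simplicity for non-acute triangles are due to Bañuelos–Burdzy [BB] and Atar–Burdzy [AB]. Rohleder [R] later gave a variational proof. Judge–Mondal [JM] and Chen–Gui–Yao [CGY] treated all Euclidean triangles.

Hatcher [H] proved the hyperbolic case by deforming the curvature to zero and applying the Euclidean theorems of [AB] and [JM]. To follow critical points through the deformation, he uses analytic perturbation theory, the structure of nodal sets, series expansions at the vertices, and an inequality between Neumann and mixed eigenvalues. Seto, Wei and Xia [SWX] adapted this argument to non-acute triangles of diameter at most $\pi/2$ on the unit sphere, other than those with two right angles.

Following OpenAI's theorem for smooth simply connected planar domains [O], Deng, Jiang, Yang and Zou [DJYZ] excluded interior critical points on all bounded simply connected Lipschitz domains in the hyperbolic plane. Their proof uses a divergence–curl energy and a multiplier inequality for Hilbert-space-valued functions. Their theorem covers far more domains than ours, but it does not address critical points on the sides or monotonicity.

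### What is new

The main contribution is the proof. It rests on one pointwise inequality, Lemma 3, which yields both monotonicity and simplicity. It uses no deformation, nodal set analysis, eigenvalue comparison or earlier hot spots theorem, and it treats right and obtuse triangles together.

The analytic inputs are textbook facts [GT]: the Sobolev and Rellich embeddings, the spectral theorem, interior elliptic regularity, and the minimum principle. We use the last in the following form.

> **(MP)** A continuous function on a connected open set that satisfies $\Delta\psi\le0$ in distributions and attains its minimum is constant.

As a by-product, the spherical case extends the hot spots theorem of [SWX] to all triangles satisfying (1), with no bound on the diameter (see Section 6).

The strategy of propagating monotonicity from an initial function to an eigenfunction is that of [BB]. There, a coupling of reflected Brownian motions keeps the gradient in a fixed sector of the plane. A maximum principle version of that Euclidean argument was discussed in the Polymath7 project [P]. A curved surface has no parallel field of sectors, and we use the boundary identity (4) below instead. The derivatives $X_iu$ already play a central role in [JM] and [H]. Our simplicity argument is in the spirit of the Krein–Rutman theorem and of the maximum principle on sets of small measure [BN].

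### Conventions

By scaling, we take $\kappa\in\{-1,0,1\}$. Functions are real-valued. We write $C^1(\overline T)$ for the $C^1$ functions on $T$ whose gradient extends continuously to $\overline T$. Since $T$ is convex, such functions are Lipschitz and extend continuously to $\overline T$.

## 2. The three Killing fields

Each $X_i$ commutes with $\Delta$ and is invariant under the reflection $\sigma_i$ in the geodesic containing $e_i$.

A Killing field $X$ has constant tangential component along any geodesic $\ell$, since $\frac{d}{ds}\langle X,\ell'\rangle=\langle\nabla_{\ell'}X,\ell'\rangle=0$. As $X_j$ is the unit tangent of $e_j$, there are constants $c_{ij}$ with

$$\langle X_i,X_j\rangle=c_{ij}\quad\text{on }\overline{e_j}.$$

Evaluating at the vertices gives $c_{ii}=1$, $c_{ij}=c_{ji}$, and

$$c_{13}=\cos\alpha\in(0,1),\qquad c_{23}=\cos\beta\in(0,1),\qquad c_{12}=-\cos\gamma\in[0,1). \tag{2}$$

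Hypothesis (1) enters the proof only through (2).

**Lemma 1.** *There is a smooth function $f_0$ on $M$ with $X_if_0>0$ on $\overline T$ for $i=1,2,3$.*

*Proof.* For $\kappa=-1$, take $f_0=\cosh d(A,\cdot)-\cosh d(B,\cdot)$. Then

$$\nabla f_0=(\sinh|AB|)\,X_3\ \text{ at }A\text{ and }B,\qquad \nabla f_0=(\sinh|AC|)\,X_1+(\sinh|CB|)\,X_2\ \text{ at }C.$$

By (2), each $X_if_0$ is positive at all three vertices.

In the hyperboloid model $M\subset\mathbb R^{2,1}$, the function $f_0$ and the fields $X_i$ are linear, so $X_if_0$ is the restriction of a linear function. Every point of $\overline T$ is a nonzero linear combination of $A,B,C$ with nonnegative coefficients. Hence $X_if_0>0$ on $\overline T$.

For $\kappa=1$, argue in the same way in $\mathbb R^3$, with $-\cos$ and $\sin$ in place of $\cosh$ and $\sinh$. For $\kappa=0$, take $f_0(x)=\langle x,X_3\rangle$, so that $X_if_0=c_{i3}>0$. ∎

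## 3. The Neumann resolvent

This section collects standard facts, valid on any triangle. For $f\in L^2(T)$, let $Gf$ be the unique $v\in H^1(T)$ with

$$\int_T\big(\langle\nabla v,\nabla\varphi\rangle+v\varphi\big)=\int_Tf\varphi\qquad\text{for all }\varphi\in H^1(T). \tag{3}$$

The operator $G=(1-\Delta)^{-1}$ is compact and self-adjoint on $L^2(T)$. Testing (3) with the negative part of $v$ shows that $f\ge0$ implies $Gf\ge0$.

Let $T_i=T\cup e_i\cup\sigma_i(T)$, a connected open set. For $\varphi\in C_c^\infty(T_i)$, test (3) with $\varphi+\varphi\circ\sigma_i$. This shows that the even extensions of $v$ and $f$ satisfy $(1-\Delta)v=f$ in distributions on $T_i$.

**Lemma 2.** *Suppose $f\in L^p(T)$ for all $p<\infty$. Then $v=Gf$ lies in $C^1(\overline T)$. Its gradient is tangent to each side and vanishes at each vertex.*

*Proof.* By the Sobolev embedding, $\Delta v=v-f$ lies in $L^p$ for all $p<\infty$. The even extension of $v$ therefore lies in $W^{2,p}_{\rm loc}(T_i)$ for all $p<\infty$, and hence in $C^1(T_i)$. By evenness, its gradient is tangent to $e_i$.

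It remains to show that $\nabla v\to0$ at a vertex of angle $a\pi$, where $0<a<1$. Use a Poincaré, Cartesian or stereographic coordinate $z$ centred at the vertex. After rotating and scaling $z$, the part of $T$ in $\{|z|<1\}$ is the sector $0<\arg z<a\pi$.

Set $V(\zeta)=v(\zeta^a)$ on the upper half of the unit disc $D$, and extend $V$ evenly to $D$. The Dirichlet integral is conformally invariant, and test functions on $D$ pull back to Lipschitz functions on the sector. So $V\in H^1(D)$, and (3) gives, on all of $D$,

$$-\Delta_{\rm Euc}V=|\zeta|^{2a-2}g,\qquad\text{where}\quad\int_D|g|^p\,|\zeta|^{2a-2}<\infty\ \text{ for all }p<\infty.$$

Thus $V$ is a harmonic function plus the logarithmic potential of the right-hand side. Fix $q$ with $\max(1,2a)<q<2$. For $0<|\zeta|<\frac12$, Hölder's inequality gives

$$|\nabla V(\zeta)|\lesssim1+\int_D\frac{|g(\eta)|\,|\eta|^{2a-2}}{|\zeta-\eta|}\,d^2\eta\lesssim1+\Big(\int_{\mathbb C}\frac{|\eta|^{2a-2}}{|\zeta-\eta|^{q}}\,d^2\eta\Big)^{1/q}\lesssim|\zeta|^{2a/q-1}.$$

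Here the last integral converges because $0<2a<q<2$, and it is homogeneous of degree $2a-q$ in $\zeta$. By the chain rule,

$$|\nabla v|\lesssim|\zeta|^{1-a}|\nabla V|\lesssim|\zeta|^{a(2/q-1)}\longrightarrow0. \qquad ∎$$

## 4. The key inequality

For $v$ as in Lemma 2, we have $\nabla v=(X_jv)X_j$ on $e_j$. Taking the inner product with $X_i$ gives

$$X_iv=c_{ij}\,X_jv\qquad\text{on }e_j. \tag{4}$$

For $f\in C^1(\overline T)$, measure the failure of monotonicity by the continuous function

$$m(f)=\max\{0,\,-X_1f,\,-X_2f,\,-X_3f\}.$$

Thus $m(f)\equiv0$ exactly when all three derivatives $X_if$ are nonnegative.

**Lemma 3.** *For every $f\in C^1(\overline T)$,*

$$m(Gf)\le G\big(m(f)\big)\quad\text{on }\overline T.$$

*Proof.* Put $v=Gf$, $w=G(m(f))\ge0$, and $\psi_i=X_iv+w$. These functions are continuous on $\overline T$ by Lemma 2. We must show that $\psi_i\ge0$ for each $i$.

Choose $i\in\{1,2,3\}$ and $x\in\overline T$ jointly to minimize $\psi_i(x)$, and suppose that $\psi_i(x)<0$. Since $w\ge0$, we have $X_iv(x)<0$. There are three cases.

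*(a) $x$ is a vertex.* This is impossible, since $\nabla v$ vanishes there.

*(b) $x\in e_j$ with $j\ne i$.* By (4), $c_{ij}X_jv(x)=X_iv(x)<0$. Since $0\le c_{ij}<1$, this forces $X_jv(x)<X_iv(x)$. Then $\psi_j(x)<\psi_i(x)$, contradicting minimality.

*(c) $x\in T\cup e_i$.* Extend all functions evenly to $T_i$, so that $\psi_i$ has an interior minimum at $x$. The extensions of $f$ and $v$ are locally Lipschitz and $X_i$ is $\sigma_i$-invariant, so applying $X_i$ commutes with extension. Since $X_i$ also commutes with $\Delta$,

$$(1-\Delta)\psi_i=X_if+m(f)\ge0\quad\text{in distributions on }T_i.$$

Hence $\Delta\psi_i\le\psi_i<0$ near $x$. By (MP), $\psi_i$ is constant near $x$. But then $\Delta\psi_i=0$ there, a contradiction. ∎

## 5. Proof of the theorem

Let $E$ be the eigenspace of $\mu$. It is finite-dimensional. Each $u\in E$ satisfies $u=(1+\mu)Gu$ and lies in $H^1(T)$, hence in every $L^p$ with $p<\infty$. So Lemma 2 and identity (4) apply to $u$. Define

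$$K=\{u\in E\setminus\{0\}:\ m(u)\equiv0\}.$$

This set is closed in $E\setminus\{0\}$. We show that it is also nonempty and open.

**Step 1: $K$ is nonempty.** Let $P$ be the orthogonal projection of $L^2(T)$ onto $E$. Suppose $f\in C^1(\overline T)$ has mean zero and $m(f)\equiv0$. By Lemmas 2 and 3 and induction, $m(G^nf)\equiv0$ for all $n$. By the spectral theorem,

$$(1+\mu)^nG^nf\longrightarrow Pf\quad\text{in }L^2(T).$$

Nonnegativity of the derivative along $X_i$ passes to distributional limits, so $m(Pf)\equiv0$.

Take $f_0$ from Lemma 1 and subtract its mean. Fix $\phi\in E\setminus\{0\}$. For small $\varepsilon>0$, the preceding paragraph applies to both $f_0$ and $f_0+\varepsilon\phi$. Their projections $Pf_0$ and $Pf_0+\varepsilon\phi$ are not both zero, so at least one lies in $K$.

**Step 2: if $u\in K$, then $X_iu>0$ on $T\cup e_i$ for each $i$.** The even extension of $X_iu$ to $T_i$ is nonnegative and satisfies $\Delta X_iu=-\mu X_iu\le0$. By (MP), $X_iu$ is either positive on $T\cup e_i$ or identically zero.

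For $j=1,2$, identity (4) gives

$$X_ju=c_{j3}X_3u\ \text{ on }e_3,\qquad X_3u=c_{j3}X_ju\ \text{ on }e_j. \tag{5}$$

Since $c_{j3}>0$, the same alternative holds for all three indices.

Suppose all three derivatives vanish identically. The fields $X_1$ and $X_3$ are independent near $A$, so $u$ is constant on an open subset of $T$. By analyticity $u$ is constant on $T$, which is impossible because $u\neq0$ and $\mu>0$. So all three derivatives are positive, as claimed.

**Step 3: $K$ is open in $E\setminus\{0\}$.** Otherwise there are $u_n\in E$ with $u_n\to u\in K$ and $m(u_n)\not\equiv0$. Put $h_n=m(u_n)/\|m(u_n)\|_{L^2}$. Since $u_n=(1+\mu)Gu_n$, Lemma 3 gives $0\le h_n\le(1+\mu)Gh_n$. Therefore

$$1\le(1+\mu)\|Gh_n\|_{L^2}. \tag{6}$$

As $E$ is finite-dimensional, $X_iu_n\to X_iu$ uniformly. By Step 2, $h_n$ therefore vanishes on any given compact subset of $T$ once $n$ is large. Since $\|h_n\|_{L^2}=1$, it follows that $h_n\to0$ weakly in $L^2$. Compactness of $G$ gives $\|Gh_n\|_{L^2}\to0$, contradicting (6).

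**Conclusion.** If $\dim E\ge2$, then $E\setminus\{0\}$ is connected, so it equals $K$. But by Step 2, $K$ cannot contain both $u$ and $-u$. Hence $\dim E=1$, and every eigenfunction lies in $K$ after a possible change of sign.

For $u\in K$, Step 2 gives $X_iu>0$ on $T\cup e_i$. By (5), $X_3u>0$ on $e_1$ and $e_2$ as well. So $X_3u>0$, and in particular $\nabla u\ne0$, on $\overline T\setminus\{A,B,C\}$.

Finally, $u$ has no interior extremum, and it increases strictly along both boundary paths $A\to B$ and $A\to C\to B$. Its minimum is therefore attained only at $A$, and its maximum only at $B$. ∎

## 6. Remarks on the spherical case

Condition (1) covers the triangles in the hot spots theorem of [SWX]. Indeed, suppose that all sides have length at most $\pi/2$ and that two angles, say $\beta$ and $\gamma$, are non-acute. The law of cosines gives

$$0\le\cos|AB|\le\cos|BC|\cos|AC|,\qquad0\le\cos|AC|\le\cos|BC|\cos|AB|.$$

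These force $|AB|=|AC|=\pi/2$, so $\beta=\gamma=\pi/2$, which is the case excluded in [SWX]. Condition (1) also allows diameters arbitrarily close to $\pi$: take $|AB|$ close to $\pi$ and $C$ sufficiently close to the midpoint of $AB$.

The requirement of two acute angles cannot simply be dropped on the sphere. If $\beta=\gamma=\pi/2$ and $\alpha\le\pi/2$, then $3\cos^2d(A,\cdot)-1$ is a second Neumann eigenfunction [SWX, Theorem 1.1 and its proof]. Its gradient vanishes along the whole side $BC$.

## References

[AB] R. Atar and K. Burdzy, *On Neumann eigenfunctions in lip domains*, J. Amer. Math. Soc. 17 (2004), 243–265.

[BB] R. Bañuelos and K. Burdzy, *On the "hot spots" conjecture of J. Rauch*, J. Funct. Anal. 164 (1999), 1–33.

[BN] H. Berestycki and L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991), 1–37.

[CGY] H. Chen, C. Gui and R. Yao, *Uniqueness of critical points of the second Neumann eigenfunctions on triangles*, Invent. Math. (2026); arXiv:2311.12659.

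[DJYZ] H. Deng, X. Jiang, X. Yang and J. Zou, *Strict hot spots of second Neumann eigenfunctions on simply connected Lipschitz domains in two-dimensional space forms*, arXiv:2611.38451.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[H] L. Hatcher, *Hot spots in domains of constant curvature*, arXiv:2508.13353.

[JM] C. Judge and S. Mondal, *Euclidean triangles have no hot spots*, Ann. of Math. 191 (2020), 167–211; erratum, Ann. of Math. 195 (2022), 337–362.

[O] OpenAI, *Strict hot spots and absence of interior critical points on smooth simply connected planar domains*, preprint, September 24, 2026.

[P] Polymath7, *The hot spots conjecture*, research threads and wiki, 2012–2013, polymathprojects.org.

[R] J. Rohleder, *A new approach to the hot spots conjecture*, arXiv:2106.05224.

[SWX] S. Seto, G. Wei and Y. Xia, *A sharp diameter-dependent lower bound for the first nonzero Neumann eigenvalue of geodesic triangles in space forms*, arXiv:2608.16136.
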